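# A Ratio of Exactly 5/4 for Demand Strip Packing in Pseudo-Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In Demand Strip Packing (DSP), items with widths and heights are placed in a strip of width $W$ so that the largest total height above any point is as small as possible. Jansen, Rau and Tutas [SPAA'24] proved that every ratio below $5/4$ is strongly NP-hard. They also gave a $(5/4+\varepsilon)$-approximation in which the exponent of $W$ depends on $\varepsilon$.

We remove the $\varepsilon$. Our deterministic algorithm finds a packing of height at most $\frac54\mathrm{OPT}$ in time polynomial in $W$ and the binary length of the input. Unless $\mathrm P=\mathrm{NP}$, this is the best ratio attainable in pseudo-polynomial time.

## 1 Introduction

An electrical grid must be built for its peak load. Many appliances may be started at any time in a given period, but then run without interruption. Choosing their starting times to minimize the peak leads to the following problem.

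**Demand Strip Packing.** The input is an integer $W$ and $n$ items with positive integer widths $w(i)\le W$ and heights $h(i)$. A packing gives each item a half-open interval of length $w(i)$ in $[0,W)$. The *load* at a point is the total height of the items covering it. The height of a packing is its maximum load, and $\mathrm{OPT}$ is the least possible height.

**Related Work.** In polynomial time, ratios below $3/2$ are NP-hard [15]. Deppert et al. [2] and Gálvez et al. [6] obtained $5/3+\varepsilon$, and Eberle et al. [4] reached $3/2+\varepsilon$.

Pseudo-polynomial time was first studied for geometric strip packing. There the ratio fell from $7/5+\varepsilon$ [14] through $4/3+\varepsilon$ [5] to $5/4+\varepsilon$ [11], and Henning et al. [8] proved a lower bound of $5/4$. Jansen, Rau and Tutas [12] established both bounds for DSP, with running time $O(n\log n)\cdot W^{O_\varepsilon(1)}$. Recent papers on demand packing [9, 13] still report this guarantee.

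**Our Contribution.** We give:

- a $5/4$-approximation for DSP that is pseudo-polynomial only in $W$;
- as a consequence, the ratio $5/4+\varepsilon$ in a running time independent of $\varepsilon$;
- a pseudo-polynomial algorithm for Parallel Task Scheduling that attains the optimal $m$-machine makespan on $\lfloor 5m/4\rfloor$ machines.

Like earlier algorithms, ours sorts the higher items into a constant number of boxes. Sorting can use up the entire allowance of $\mathrm{OPT}/4$, which leaves nothing for rounding the wide items. We gain room by setting aside some items of height near $\mathrm{OPT}/4$. We then return them in a short *window* whose load is controlled exactly.

Some ingredients have predecessors. Lemma 3 is a version of the reordering arguments in [5, 14]. Our three tracks follow the bottom, middle and top layers of [11, 12] and the three-machine schedules of Du and Leung [3]. Reserving a gap for leftover items appears in [2, 4, 7].

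**Structure of the document.** Section 2 derives the algorithm from a structural lemma. Section 3 develops the rearrangements, and Section 4 uses them to prove that lemma.

## 2 A 5/4-approximation for DSP in pseudo-polynomial time

**Theorem 1.** *There is a deterministic algorithm for DSP that computes a packing of height at most $\frac54\mathrm{OPT}$ in time $(nW\log(2+h_{\max}))^{O(1)}$, where $h_{\max}$ is the largest item height.*

We need three concepts. Throughout, $O(\cdot)$ hides absolute constants, and we also call positions *times*.

*Scaling.* Fix an integer $T\ge\mathrm{OPT}$ and a *reference packing* of height at most $T$. Divide heights by $T$ and widths by $W$. Put $\eta=10^{-4}$. An item is *high* if its height exceeds $0.23$, and *low* otherwise. It is *thin* if its height is at most $\eta$. The *class* of an item of height $h$ is $\lceil h/\eta\rceil$. At most four high items overlap in the reference packing.

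We allow real positions, since all endpoints can finally be rounded down to multiples of $1/W$. The slot $[k/W,(k+1)/W)$ is then covered by exactly those intervals that covered the points just left of $(k+1)/W$.

*Boxes.* A box is an interval filled exactly by a row of items in monotone order of height. Its height is that of its tallest item.

*Links.* The *key* of an item of height $h$ is $\min\{h,3/4-h\}$, a multiple of $q=1/(4T)$. A link joins a *lower* box, whose items have height at most $3/8$, to an *upper* box, whose items have height above $3/8$. It has parameters $\xi=2^jq\le1$, with $j\ge0$, and $d\in\{0,\dots,40\}$, with $d\ge1$ if $\xi>q$.

The *index* of an item is $\lfloor\text{key}/\xi\rfloor$. The link requires each upper item's index to exceed, by at least $d$, that of every lower item it overlaps. The two heights then sum to at most $3/4-(d-1)\xi-q$, the *height of the link*.

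The *profile* $B(t)$ is the sum of the heights of the boxes at $t$. In this sum one linked pair may be counted with the height of its link, and we take the smallest value obtainable. The profile bounds the load of the boxed items.

**Lemma 1.** *There are constants $K$ and $\gamma\in(0,1)$ and a fixed finite set of positive rationals such that, for some $\mu$ in this set, the following holds. The items that are high or wider than $\mu$ can be placed using $k\le K$ boxes. Every high item lies in a box. Every low item wider than $\mu$ either has its own box or is unboxed, and is then called loose. If the loose items have load $u$ and total height $H$, there is a possibly empty interval $J_0$ such that:*

*(a) $B+(1+\gamma)u\le5/4$ outside $J_0$;*

*(b) on $J_0$, the profile plus the total height of all loose items meeting $J_0$ is at most $5/4$;*

*(c) $\mu(2k+2H+1)\le10^{-6}$.*

The algorithm has five steps.

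1. Search for $T$.
2. Guess $\mu$, $J_0$, the boxes and the links.
3. Fill the boxes.
4. Place the loose items.
5. Insert the low items of width at most $\mu$.

**Step 1.** We use binary search, as in dual approximation [10]. A value $T$ is accepted if some guess produces a packing of height at most $5T/4$. We show that every $T\ge\mathrm{OPT}$ is accepted. Hence the search ends at an accepted $T\le\mathrm{OPT}$.

**Step 2.** For each box we guess its endpoints, height and sorting direction. We also guess the low items that have their own boxes. A box height is an item height, and a link has $O(\log(2T))$ possible parameters. Thus there are polynomially many guesses.

**Step 3.** Process the high items by increasing key. On ties, take those of height at most $3/8$ first. A dynamic program assigns each item to a box that admits its height, and records the filled length of every box. Linked boxes are filled from the end with the smallest keys. Other boxes are sorted afterwards.

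For each link with current index $i$, also record the lengths occupied in the lower box by indices at most $i-d,\dots,i$. An upper item of index $i$ may be placed exactly when it avoids the part of the lower box not occupied by indices at most $i-d$. All items with those indices have already been processed. A state consists of $O(1)$ lengths, so this takes polynomial time.

**Step 4.** Outside $J_0$, cut the strip into $O(1)$ intervals of length at most $\mu$ on which $U=5/4-B$ is constant. In the packing of Lemma 1, every loose item meeting such an interval covers one of its ends. These items therefore have total height at most $2U/(1+\gamma)$.

After $O(1/\gamma)$ further cuts, the items with an endpoint strictly inside any one part have total height at most $\frac\gamma2U/(1+\gamma)$. All items meeting that part then have total height at most
$$\frac{1+\gamma/2}{1+\gamma}\,U\le(1-\gamma/4)U .$$

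Guess these parts. Separately for each part, round heights up to multiples of $\gamma U/(4n)$, or forbid the part if $U=0$. The rounded totals are still at most $U$. A second dynamic program tries all positions of each loose item. Its state is the vector of rounded totals, and it minimizes the exact total height meeting $J_0$. By Lemma 1, it finds a placement with load at most $5/4$.

**Step 5.** We use the shelves of Coffman et al. [1].

**Lemma 2.** *Let $\varphi\ge0$ be a step function of total variation $\Gamma$ on an interval $I$. Consider low items of width at most $d$ and total area $A$. Suppose that $\int_I\varphi+A\le1.005|I|$ and $d(\Gamma+1)\le10^{-6}|I|$. Then the items can be placed greedily in $I$ so that their load plus $\varphi$ is at most $1.24$ wherever one of them lies.*

*Proof.* Cut $I$ into equal cells of length $L\in[1000d,2000d]$. Fill shelves of width $L$ in order of decreasing height. All but the last are filled to at least $0.999L$, so the shelves have total area at most $A/0.999+0.23L$.

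Put each shelf into a cell where $\max\varphi$ plus the heights of the earlier shelves is at most $1.01$. If there were no such cell, we would get the contradiction
$$1.01|I|\le\int_I\varphi+L\Gamma+A/0.999+0.23L<1.009|I|.\qquad\square$$

After Step 4 the actual load has variation at most $2k+2H$, and all items together have area at most $1$. By (c), Lemma 2 inserts the remaining items.

**Running time.** There are polynomially many values of $T$ and guesses to test, and each takes polynomial time. Given Lemma 1, this proves Theorem 1.

### 2.1 Scheduling with resource augmentation

In Parallel Task Scheduling, each job needs a given number of machines simultaneously for a given integer time.

**Corollary 2.** *In time polynomial in the input length and the total processing time, one can compute a schedule on $\lfloor5m/4\rfloor$ machines whose makespan is at most the optimum for $m$ machines.*

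*Proof.* As in [12], read processing times as widths and machine requirements as heights. Take the least $W$ for which Theorem 1 returns height at most $5m/4$. The optimal makespan is such a value. Assign free machines to the jobs in order of their starting times. $\square$

## 3 Rearranging the high items

A *segment* is a half-open interval. An item *crosses* the points in its interior. It is *pinned* in a segment if it crosses an end of the segment or covers the segment. A pinned item stays in place and receives its own box. Only its part inside the segment counts towards lengths.

A *track* is a set of disjoint items. Its *pieces* are its items and its idle intervals. Idle intervals have height $0$, may be cut anywhere, and cross nothing. A *junction* is a point crossed by no item of the track. A *run* is a sequence of consecutive pieces with monotone heights.

### 3.1 Two and three tracks

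**Lemma 3.** *Give the pieces of two tracks ranks from an ordered set of size $k$. Let a compatibility relation on pairs of ranks be closed under lowering either rank, and suppose that overlapping pieces are compatible. Then the unpinned pieces can be permuted within their tracks, preserving this property, so that the number of rank changes is bounded by a function of $k$.*

*Proof.* First suppose that one track has its top rank at the left end and the other has its top rank at the right end. Sort the first in descending order and the second in ascending order. The second track's pinned piece on the left is compatible with everything, and so is the first track's pinned piece on the right.

If two other overlapping pieces had incompatible ranks $x,z$, the first track would have rank at least $x$ everywhere to their left. The second would have rank at least $z$ everywhere to their right. The lengths of these two portions sum to more than the segment's length, so they overlapped originally, a contradiction.

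In general, cut at the first and last times at which either track has its top rank. At most one more cut divides the middle into parts of the form just treated. The outer parts have fewer ranks, and induction applies. $\square$

For the rest of this subsection, let $0\le V\le2\eta$. Consider a segment with items of height above $1/4+V$ and load at most $c\le1$. Put
$$P=c-\tfrac14-V,\qquad\theta=\tfrac c2-2V .$$
A piece is *small* if its height is at most $\theta$, and *big* otherwise. A big item of height below $c-\theta$ is a *half*. Two big items can overlap only if both are halves, and any two halves sum to at most $c+4V$. An item taller than $P$ overlaps no other item.

**Lemma 4.** *If no item is taller than $P$, the items can be split into tracks $X,M,Z$ such that $M$ is idle whenever a big item is present. Moreover, the heights $x,y,z$ in these tracks always satisfy $x+y\le P$ and $y+z\le P$.*

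*Proof.* At most three items overlap. When three do, all are small and any two sum to at most $P$. Call a time *blocked* if it has a big item, or two items summing to more than $P$. A blocked time has at most two items. Hence at most one item crosses any boundary between blocked and unblocked times.

For each maximal unblocked interval, properly 3-color the items meeting it. At most two of them extend into blocked times. Put a color containing neither into $M$. Then $M$ avoids blocked times and covers all times with three items. The remaining items can be 2-colored. $\square$

Two runs are *matched* if their heights sum to at most $P$ wherever both are present. An arrangement in three tracks is *tidy* if it has $O(1)$ runs and, at every time, one of the following holds:

- the load is at most $c+0.2$;
- two of the runs present are matched, and the third consists of small pieces.

**Lemma 5.** *Take the tracks of Lemma 4, write $\{Y,F\}=\{X,Z\}$, and let $I=[s,t)$. Assume one of the following:*

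- *(L1) No item of $Y$ or $M$ and no big item of $F$ crosses $s$. No two big items overlap in $I$.*
- *(L2) Halves of both $Y$ and $F$ cross $s$. In $I$, the halves of $Y$ have at least the total width of those of $F$.*
- *(L3) There is no big item in $I$, a tallest item of $M$ in $I$ crosses $s$, and (R2) holds.*

*Assume also one of the following:*

- *(R1) No item of $F$ or $M$ and no big item of $Y$ crosses $t$. No item of $M$ overlaps both an $F$-item crossing $s$ and a $Y$-item crossing $t$.*
- *(R2) No item of $Y$ crosses $t$, and $F$ has no big item in $I$.*

*Then $I$ can be made tidy by permuting pieces within their tracks.*

*Proof.* Let $M_2$ consist of the items of $M$ that cross $t$ or overlap a $Y$-item crossing $t$. Let $M_1$ be the other items of $M$, and $F_2$ the pieces of $F$ overlapping $M_2$. Call the small pieces of $F$ outside $F_2$ *free*. Keeping pinned items in place as runs of their own, use this order:

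| Track | Groups from left to right |
|---|---|
| $Y$ | halves; other big items; small pieces ascending |
| $M$ | idle; $M_1$ descending; idle; $M_2$ ascending; idle |
| $F$ | halves, under (L2) only; free pieces; $F_2$ descending; remaining big items |

Here $M_1$ starts where the big items of $Y$ end, and $M_2$ ends where the last group of $F$ starts. There is room for $M$ because these two sets of big items and $M$ have total width at most $|I|$. Indeed, they were pairwise disjoint originally. Groups with no specified order are sorted ascending, although the checks below do not use their order.

Suppose that the first $r$ units of $M_1$ have height at least $y$. Their original partners in $Y$ supply $r$ units of small pieces of height at most $P-y$, and none of these crosses $t$. Pieces this low come first in ascending order, so $M_1$ is matched with the small pieces of $Y$. Under (L3), the $Y$-item crossing $s$ does no harm, since it overlaps a tallest item of $M$.

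Under (R1), the same count from the right matches $M_2$ with $F_2$, which contains no pinned item. Under (R2), $M_2$ is at most one item, and it is matched with every run of $F_2$.

Wherever $M$ is busy, the other two tracks are small. Wherever $M$ is idle, its run is matched with both other runs, and one of them is small. The only exception is the initial group of $F$ under (L2). It lies under halves of $Y$, so the load there is at most $c+4V$. $\square$

**Lemma 6.** *Every segment can be made tidy.*

*Proof.* Move all unpinned items taller than $P$ next to the first of them, shifting the material between them rigidly, and sort them. Cut off this run and any pinned items taller than $P$. At most two segments remain. Consider one of them, with the tracks of Lemma 4.

A *stretch* is a maximal interval without big items. It is *closed* if big items of the same track adjoin it on both sides. It is *mixed* if it is not closed and touches neither end of the segment. A mixed stretch has a big $X$-item at one end and a big $Z$-item at the other. We treat three kinds of intervals.

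*A single stretch.* If $M$ is idle throughout, sort $X$ and $Z$. Otherwise cut inside a tallest item of $M$. By symmetry, consider the right side. Cut off the part covered by an $X$-item crossing the right end. On that part, sort $M$ and $Z$. Every run of $M$ there is matched with the single $X$-item. On the rest, apply Lemma 5 with (L3) and $Y=X$.

*An interval whose stretches are all closed.* For a stretch closed by track $Y$, fuse its contents in $Y$ and $M$ into one piece of $Y$. Give rank $0$ to small pieces, $1$ to halves, and $2$ to fused pieces and other big items. Apply Lemma 3, with ranks compatible if their sum is at most $2$.

In each block of equal rank, make the fused pieces consecutive and sort the other pieces. Within the consecutive fused pieces, sort $M$ descending and $Y$ ascending. These runs are matched by the count in Lemma 5, and the other track is small there.

*The interval between the first and last mixed stretches.* Suppose there are at least four mixed stretches. First assume that two big items cross a common point $s$ between the first and the last. Let $Y$ be the track with the larger total width of halves from $s$ to the last mixed stretch. Let $t$ be the end of that stretch adjoined by a big item of $F$. Then (L2) and (R1) hold. Treat the left side of $s$ symmetrically.

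If there is no such point, let $s$ be the $X$-end of the first mixed stretch and $t$ the $Z$-end of the last. The two or more mixed stretches in between ensure that, in $[s,t)$, some big $Z$-item starts before some big $X$-item ends. As $M$ avoids big items, (L1) and (R1) hold with $Y=X$.

What remains consists of $O(1)$ intervals of the first two kinds. $\square$

**Lemma 7.** *Put $\zeta=3/4-P$. A tidy arrangement can be described by $O(1)$ boxes and links, each box holding items of one class, such that*
$$B\le\max\{c+0.2+3\eta,\ P+\theta+\zeta/10\}.$$

*Proof.* Split the runs by class, at pinned items, and at the heights $3/8-i\zeta/20$ for $0\le i\le20$. The profile now exceeds the load by at most $3\eta$. It remains to show that two overlapping boxes from matched runs can be counted as at most $P+\zeta/10$.

Suppose both have height at most $3/8$. If one has height at most $3/8-\zeta$, their sum is at most $P$. Otherwise each exceeds the heights of its items by at most $\zeta/20$.

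In the remaining case exactly one box lies above $3/8$, and overlapping items have keys differing by at least $\zeta$. If $\zeta\le40q$, link the boxes with $\xi=q$ and $d=\lceil\zeta/q\rceil$. Otherwise choose $\xi$ with $20\le\zeta/\xi\le40$ and put $d=\lfloor\zeta/\xi\rfloor$. The link has height at most $P+\zeta/10$. $\square$

### 3.2 Discarding few items

We return to all high items. A triple $(a,b,V)$ with $a,b\ge0$ and $0\le V\le2\eta$ is *admissible* for a segment if the high items have load at most $1-a$ there and
$$b-a\le\min\{0.4a+2.9V,\ 10\eta\}.\tag{1}$$
Think of $a$ as the old load of the low items and of $b$ as the room they need now. To *box* the segment is to discard some unpinned high items of height at most $1/4+V$, and to put the other high items into boxes with $B\le5/4-b$. We always split boxes so that each holds one class.

A segment $I$ is *$\beta$-clean* if every high item either covers $I$ or meets it in length at most $\beta|I|$. Every segment has a $\beta$-clean subsegment of relative length at least $\beta^4$. To find it, repeatedly pass to the intersection with a violating item, which can happen at most four times.

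**Lemma 8.** *There is a constant $K_0$ such that the following hold for every segment $I$ with an admissible triple.*

*(i) $I$ can be boxed with $K_0$ boxes.*

*(ii) For every $\omega>0$ there is $\beta=\beta(\omega)>0$ such that, if $I$ is $\beta$-clean, it can be boxed with $K_0$ boxes while discarding total width at most $\omega|I|$.*

*(iii) $I$ can be boxed with a number of boxes depending only on $\omega$, while discarding total width at most $\omega|I|$.*

*Proof.* (i) Discard everything allowed. Cut at the ends of the at most eight pinned high items of height at most $1/4+V$. In each part, add their load to both $a$ and $b$, which preserves (1). Apply Lemmas 6 and 7 with $c=1-a$, so that $\zeta=a+V$. By (1),
$$P+\theta+\zeta/10+b=\tfrac54-0.4a-2.9V+(b-a)\le\tfrac54 .$$
Also $c+0.2+3\eta+b\le1.2+13\eta$.

(ii) If the discardable items have total width at most $\omega|I|$, use (i). Otherwise 4-color them. For $\beta\le\omega/2$, one color contains pairwise disjoint items of total width between $\omega|I|/4$ and $\omega|I|$. Discard these, and replace them by placeholders of height $0.39$ that form a class of their own. Round all other heights up to multiples of $\eta$. The load is now at most $1-a+0.16+4\eta$.

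Call a high item *heavy* if its original height exceeds $0.39$. The other high items and the placeholders are *light*. Treat pinned light items as in (i). The heavy items form two tracks. Whenever a light item is present, one of these tracks is idle, because $2\cdot0.39+0.23>1$. Slice the remaining light items vertically at all endpoints, and put each resulting stack into an idle track as one piece.

The type of a piece is its multiset of classes. Rank the $O(1)$ types by total rounded height. Apply Lemma 3, with compatibility given by the load bound above. The blocks of equal type yield $K'=O(1)$ empty rows for light items, whose total length in each class equals the width of that class.

Fill these rows greedily with whole items. The leftover items have total width at most $K'\beta|I|$. If $\beta\le\omega/(8K')$, they fit greedily into the placeholder rows. Finally, $B+b\le1.16+14\eta$.

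(iii) Remove a clean subsegment, apply (ii) to it with $\omega/2$, and repeat in each remaining interval. After a bounded number of rounds, the remainder has length at most $\omega|I|/8$. There (i) discards width at most $\omega|I|/2$. $\square$

### 3.3 Windows

The next lemma finds a place where a rearrangement does not exceed the old bound at all.

**Lemma 9.** *For every $k$ there is $\rho_k>0$ with the following property. Let an interval $I$ be divided into at most $k$ intervals. Let $f_1,\dots,f_6,f'_1,\dots,f'_6$ be nonnegative step functions on $I$ with $\sum_if_i\le1$ and*
$$\sum_i|\{f'_i\ge y\}|\le\sum_i|\{f_i\ge y\}|\quad\text{for all }y .$$
*Then there are a part $C$ and numbers $y_1,\dots,y_6$ with $\sum_iy_i\le1$ such that each set $C\cap\{f'_i\le y_i\}$ has measure at least $\rho_k|I|$.*

*Proof.* Let $|I|=1$ and $\rho<1/(2k)$. For each part $C$ of length at least $\rho$, let $y_{C,i}$ be minimal with $|C\cap\{f'_i\le y_{C,i}\}|\ge\rho$. Suppose that $\sum_iy_{C,i}>1$ for all these parts. Let $\mathcal Y$ consist of $0$ and all the $y_{C,i}$.

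Define two distributions on $\mathcal Y^6$. The first is that of $(f_1,\dots,f_6)$, rounded down to $\mathcal Y$. The second gives $(y_{C,i})_i$ weight proportional to $|C|$. Let $N(y)$ and $N'(y)$ be their expected numbers of coordinates that are at least $y$. For $y\in\mathcal Y$,
$$N(y)\ge(1-k\rho)N'(y)-6k\rho\ge N'(y)-12k\rho .$$

Coordinate sums are at most $1$ on the first support and exceed $1$ on the second. Hence *every* pair of distributions on these supports has $\max_{y\in\mathcal Y}(N'(y)-N(y))>0$. By compactness, this maximum has a positive lower bound. The bound depends only on the supports as subsets of $\{1,\dots,|\mathcal Y|\}^6$, not on the numerical values in $\mathcal Y$. Since $|\mathcal Y|\le6k+1$, there are finitely many such pairs of subsets. A sufficiently small $\rho$ therefore gives a contradiction. $\square$

**Lemma 10.** *There is a constant $\rho\in(0,1)$ with the following property. Let $(a,b,V)$ be admissible for $I$. Let $g\ge a$ be a nondecreasing step function such that the high items have load at most $1-g$. Then some subsegment can be boxed with $O(1)$ boxes so that it contains a window of length $L\ge\rho|I|$ on which $B\le1-\sup g$, the supremum being over the window. The discarded width is at most $L/2$.*

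*Proof.* Let $k=2K_0+1$ and $\omega=\rho_k/4$. Choose $\beta\le\rho_k/6$ as in Lemma 8(ii), and box a $\beta$-clean subsegment $I'$ with $|I'|\ge\beta^4|I|$. Cut $I'$ at all box endpoints. At most five boxes cover any part.

Apply Lemma 9. The first five functions list the heights present before and after boxing, padded with zeros, and $f_6=f'_6=g$. Within a part, each $f'_i$ with $i\le5$ follows one box. On the resulting part $C$, the $i$-th box has height at most $y_i+\eta$, and $y_6\ge a$. So the box heights sum to at most $1-a+5\eta$, and no link is needed on $C$.

In each box, sort the items contained in $C$ ascending and make them a new box, split at height $y_i$. An item covering $I'$ already has height at most $y_i$. In any other box, the items of height at most $y_i$ inside $C$ have total width at least $(\rho_k-2\beta)|I'|$. They begin within $\beta|I'|$ of the left end of $C$. Also $g\le y_6$ on the first $\rho_k|I'|$ units of $C$. These intervals share a window of length at least $\rho_k|I'|/2$. $\square$

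If $g$ rises over many length scales, we can do better by moving late items to an early position.

**Lemma 11.** *There is a constant $N_0$ with the following property. Let $t_0>0$, $t_{j+1}\ge10t_j$ and $I=[t_0,t_{N_0})$. Let $g$ be nondecreasing with $g(t_{j+1})\ge g(t_j)+\Delta$, where $\Delta>0$. Suppose that the high items meeting $I$ are all taller than $1/4$ and have load at most $1-g$. If $(g(t_0),b,0)$ is admissible, then $I$ can be boxed with $O(1)$ boxes so that $B\le1-g-\Delta$ on a window of length $\rho t_0$.*

*Proof.* Use Section 3.1 with $c=1-g(t_0)$ and $V=0$, so there are no halves. Call $I_j=[t_j,t_{j+1})$ a *level*. We may merge levels, or restrict attention to consecutive levels and box the rest by Lemma 8(i). We renumber after doing so.

Suppose that two points, in levels $i$ and $j\ge i+4$, are crossed by no item. Reflect everything between them. The load on $I_{i+1}$ becomes at most $1-g(t_{i+3})$. Lemma 10 with the constant function $g(t_{i+3})$ then gives the window.

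So we may restrict to a range in which every point is crossed. An item taller than $P$ would cover this whole range and make $I_0$ a window. We may thus take the tracks of Lemma 4.

Consider the following features of a level:

- a given track has a junction;
- $M$ shares a junction with a given one of $X,Z$;
- a given track has a big item;
- a given track has an item of a given class.

For a large constant $m$, merge the range into $4m$ groups of equally many levels. If a feature occurs in the range but not in some group, restart inside that group. This happens $O(1)$ times. For large $N_0$ we obtain $4m$ levels such that each feature occurs in all of them or in none.

**Claim.** *There are a tidy rearrangement, a set $G$ of times, and indices $p,p'$ with $p'-p\ge m-5$, with these properties. On $[t_p,t_{p'})$ one track, the lead, is descending and the other two are ascending. For every $x$ in this interval:*

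*(F1) the times in $G$ at which the lead was originally at least as high as it now is at $x$ have measure at least $x-t_p$;*

*(F2) for each other track, the times in $G$ at which it was originally lower than it now is at $x$ have measure at most $x$.*

*Proof of the claim.* In each case, (F2) holds because the ascending run contains everything that its track carried during $G$.

*Case 1: some track has no junction, and the others have no big items.* This track is a single item and serves as the lead. Sort the other two ascending. The result is tidy by Lemma 4. Take $G=[t_1,t_{4m-1})$ and $(p,p')=(1,4m-1)$.

From now on, every track with big items has junctions, since a single big item would give Case 1. Any three consecutive levels thus contain an endpoint of one of its big items.

*Case 2: the big items of a track $Y$ occupy length at least $t_m$ before $t_{2m}$.* Let $s<t_3$ be an endpoint of a big $Y$-item. Choose $t\ge t_{4m-3}$ as an endpoint of a big $F$-item if $F$ has big items, and as a junction of $Y$ otherwise. Lemma 5 applies with (L1). Unless $F$ is a single item, its piece at $s$ ends before $t_4$, and $F_2$ lies after $t_{4m-6}$.

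Place the big $Y$-items that start in $[s,t_{2m})$ first, in descending order. They form the lead. Let $G$ be their original times from $t_4$ on, and take $(p,p')=(4,m-1)$.

*Case 3: neither case applies, and $M$ shares a junction with $X$ or $Z$.* Choose $r\in[t_{2m-3},t_{2m})$ as an endpoint of a big item if there are any, and as a shared junction otherwise. Let $Y\in\{X,Z\}$ be the track concerned. Choose $t$ as in Case 2, and $s<t_3$ by the same rule as $t$.

Apply Lemma 5 to $[r,t)$ and its mirror image to $[s,r)$. Unless $F$ is a single item, the free pieces on the two sides are contiguous and include any $F$-item crossing $r$. Sort them all ascending. This preserves tidiness.

The left sets $M_2$ and $F_2$ come from before $t_6$ (or $F$ is a single item). Big items occupy length less than $2t_m$ before $r$. Let the lead be $Y$, and let $G$ consist of the times in $[t_6,r)$ without big items. The measure in (F1) is at least $x-t_4-t_6-2t_m$. So $(p,p')=(m+1,2m-4)$ works.

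*Case 4: none of the above.* There are no big items, and all tracks have junctions. Before the last level, the heights in $X$ and $Z$ sum to at most $P$. Otherwise $M$ would be idle until the first of the two items ended, giving a shared junction. So in one of these tracks, $F$, pieces of height at most $P/2$ fill half of $I_{3m}$. Let $Y$ be the other.

Take junctions $s\in I_0$ and $t\in I_{4m-1}$ of $Y$. Take an endpoint $r\in[t_{2m-1},t_{2m+2})$ of an item in the top class of $Y$. Cut each of $[s,r)$ and $[r,t)$ inside a tallest of its $M$-items. Apply Lemma 5 with (L3), or its mirror image, to the four parts. Then sort $F$ ascending between the set $F_2$ at $s$ and the set $F_2$ at $t$.

This can affect tidiness only under the $M$-item crossing $r$. That item overlapped the top class of $Y$, so it sums to at most $P+\eta$ with any piece of $Y$. Moreover, $F$ now has height at most $P/2$ on $[t_3,t_{3m})$. The load there is at most $3P/2+\eta\le c+0.2$.

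Let $r_0$ be the cut in $[s,r)$.

- If $r_0\ge t_m$, the lead is $Y$. Let $G$ run from $t_3$ to the last junction of $Y$ at or before $r_0$, and take $(p,p')=(3,m-1)$.
- If $r_0<t_m$, the lead is $M$. Let $G$ run from $t_{m+1}$ to the last junction of $M$ before $r$, and take $(p,p')=(m+1,2m-2)$.

This proves the claim.

Write $\varphi_1,\varphi_2,\varphi_3$ for the new heights, with $\varphi_1$ the lead. By monotonicity, for large $m$ there is an interval $[t_e,t_{e+12}]\subset[t_p,t_{p'})$ on which each varies by at most $\eta$.

For $e\le j\le e+10$ we have $t_{j+2}-t_p>t_{j+1}+2t_j$. By (F1) and (F2), at some time after $t_{j+1}$ the original heights were at least $\varphi_1(t_{j+2})$, $\varphi_2(t_j)$ and $\varphi_3(t_j)$. Hence
$$\varphi_1(t_{j+2})+\varphi_2(t_j)+\varphi_3(t_j)\le1-g(t_{j+1}).\tag{2}$$
In particular, any permutation within $[t_e,t_{e+12}]$ has load at most $c+3\eta$.

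If $\varphi_1$ is constant on $[t_{j-1},t_{j+2}]$ for some $j$ with $e<j\le e+10$, choose that $j$. Otherwise the lead has junctions in $[t_e,t_{e+3}]$ and in $[t_{e+8},t_{e+11}]$. Reverse it between them and put $j=e+4$. In both cases the arrangement is tidy, and the three heights on $I_{j-1}$ are bounded by the three terms of (2).

Make the items meeting $I_{j-1}$ runs of their own. Lemma 7 boxes the range, by the calculation in Lemma 8(i). On $I_{j-1}$ we get $B\le1-g(t_{j+1})\le1-g-\Delta$. $\square$

## 4 Proof of the structural lemma

We now prove Lemma 1. The proof uses constants $N,\nu,\beta,\gamma$, fixed in this order. Constants hidden in $O(\cdot)$ never depend on the last three. They depend on $N$ only after $N$ has been fixed.

**A reserve interval.** Start with $R=[0.45,0.55)$. If $R$ is not $\beta$-clean, replace it by its intersection with a violating item. Also consider the low items that are properly contained in $R$ and wider than $4\nu|R|$. If their load exceeds $\eta$ somewhere, items of total height at least $\eta/2$ cover an interval of length $2\nu|R|$ on one side of that point. Replace $R$ by that interval.

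Each replacement adds at least $\eta/2$ to the height covering $R$, so the process stops within $2/\eta$ rounds. Put $\lambda=\nu|R|$. Then $\lambda\ge\lambda_0$ for a constant $\lambda_0>0$ depending on $\nu$ and $\beta$.

A low item is *wide* if its width exceeds $4\lambda$. A wide item properly contained in $R$ is *inner*. The inner items have maximum load $\sigma\le\eta$. A thin item of width above $1-\lambda$ is *very wide*. Let $v$ be the total height of the very wide items.

**Pockets.** A *pocket* is an interval $J$ with a set of thin wide items, each of which covers $J$ but would fit into the strip on one side of $J$. Its *depth* is the total height of these items. Let $D^*$ be the largest depth of a pocket of length $\lambda/4$, and put
$$\kappa=\min\{\eta,\max\{D^*,v\}\}.$$

**Lemma 12.**

*(i) Let $0<d\le\lambda$. The thin wide items of width at most $1-d$ that start in an interval $[p,p+d/4]$ split into two pockets of length $d/4$. Each item can leave its pocket by a shift of at most $d$.*

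*(ii) The inner items contain a pocket of length $\lambda/4$ and depth at least $\sigma/2$.*

*(iii) Among the wide items with an endpoint in a given interval of length $\lambda$, the thin ones have total height $O(\kappa)$, and there are $O(1)$ others. The same holds for the wide items that cross an end of $R$ without covering $R$.*

*(iv) The thin wide items have load $O(\kappa/\lambda_0)$.*

*Proof.* (i) Items of width at most $1-p-d/2$ cover $[p+d/4,p+d/2)$ and fit to its right. The others end after $1-d/2$. They cover $[1-d,1-3d/4)$ and fit to its left.

(ii) Take a point where the inner items have load $\sigma$. Each inner item there covers one of the two adjacent intervals of length $\lambda/4$, and fits at the left end of the strip.

(iii) Each family has total height at most $2$, since every member covers an end of the interval. This bounds the number of items that are not thin. In the first family, the thin items have total height at most $16D^*+v$, by (i) and symmetry.

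For the second family, consider thin items that start in $R$ and cross its right end. Those of width at most $0.4$ split into two pockets adjacent to that end. The others cover $[0.7,0.8)$ and fit to its left. With the symmetric case, the total is at most $6D^*$. Together with the bound $2$, both totals are $O(\kappa)$.

(iv) By (i), the load is at most $\min\{1,\,2\lceil4/\lambda\rceil D^*+v\}$. $\square$

**Moving thin items.** We choose a number $D\le2\eta$, move thin items of total height at most $D$, and prescribe $V$.

*Case A: $v\le100D^*$.* If $D^*\ge\sigma$, take a deepest pocket $J$ of length $\lambda/4$. Drop items until its depth $D$ satisfies $\min\{D^*,\eta\}\le D\le2\eta$, and move its items off $J$. If $D^*=0$, this is any such interval with no items.

If $D^*<\sigma$, use instead the pocket $J$ of Lemma 12(ii), of depth $D$, and move its items to the left end of the strip.

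Either way $\kappa=O(D)$, and $\sigma$ plus the height newly moved into $R$ is at most $2D$. Put $V=0.98D$ on the whole strip.

*Case B: $v>100D^*$.* Let $\psi$ be the reference load of the very wide items. It is nondecreasing up to $\lambda$, equals $v$ on $[\lambda,1-\lambda)$, and is nonincreasing afterwards. The set $\Lambda=\{\psi<\kappa/2\}$ consists of a possibly empty interval at each end of the strip. By symmetry, let the longer one be $[0,\ell)$.

Put $\Delta=\kappa/(10N)$ and, unless stated otherwise, $E=\emptyset$. If $\ell=0$, put $D=\kappa$ and move nothing. Otherwise there are two subcases.

*Case B1: for some $t\in[\ell,\lambda]$, the very wide items starting in $[t,10t]$ have total height at least $\Delta$.* They have width at most $1-t$. Lemma 12(i) gives a pocket $J$ of these items with length $t/4$ and depth at least $\Delta/72$.

If it contains an item of height at least $\Delta/72$, keep only that item. Otherwise drop items until the depth lies in $[\Delta/72,\Delta/36]$. Let $D\le\kappa$ be the resulting depth, and shift the items off $J$ by at most $t$. In the single-item case, let $E$ be the newly covered interval. Then $|\Lambda\cup E|\le3t$. The sets $J$ and $E$ lie within $\lambda$ of the ends of the strip.

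*Case B2: there is no such $t$.* Put $D=\Delta$ and move nothing. Let $t_0=\ell$, and let $t_{j+1}$ be the first point with $\psi\ge\psi(t_j)+\Delta$. Then $t_{j+1}>10t_j$ and $\psi(t_j)<\kappa/2+(2j+1)\Delta$. Hence $t_{2N}\le\lambda$ exists, and $t_N\le10^{-N}\lambda$.

Set aside all high items of height at most $1/4$ contained in $[0,t_N]$. Their total width is at most $4\cdot10^{-N}\lambda$. The at most four such items crossing $t_N$ are declared *solid*. Solid items stay in place in their own boxes and are not counted as high below.

By Lemma 12(iii), for large $N$ we can choose $N_0$ consecutive intervals $[t_j,t_{j+1})$ before $t_N$ with two properties. They contain no endpoint of a solid item or of a wide item that is not thin. The thin wide items starting in them have total height at most $\kappa/100$. Call their union $I^*$.

Throughout Case B, put $V=0.98D$ on $\Lambda\cup E$ and $V=0$ elsewhere.

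**Removing narrower low items.** Let $\lambda_0=\delta_1>\delta_2>\cdots$ be constants specified at the end. For some $i\le\lceil1/\lambda_0\rceil$, the items with width in $(\delta_{i+1},\delta_i]$ have area at most $\lambda_0$. Put $\delta=\delta_i$, $\mu=\delta_{i+1}$ and $\chi=\lambda_0\delta/4$. Low items of width at most $\mu$ are ignored from now on. Low items with width in $(\delta,4\lambda]$ are *medium*. Remove:

1. the low items with width in $(\mu,\delta]$;
2. the medium items that meet $R$, the pocket interval $J$ if there is one, or $[0,3\lambda]\cup[1-3\lambda,1]$;
3. the thin medium items covering a point where the reference load of thin medium items is below $\chi$.

For the third group, cut the strip into at most $2/\delta$ cells of length at most $\delta$. An item covering such a point in a cell covers the first or last such point of that cell. The group therefore has total height at most $4\chi/\delta=\lambda_0$. The second group has area at most $31\lambda$ outside $R$. In total, the removed items have area at most $33\lambda$ outside $R$.

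The remaining low items that are not thin are also declared solid. The remaining thin items will be loose.

**Segments.** Cut the strip at the ends of the solid items and of $R$, $J$, $\Lambda$, $E$, $I^*$ and $[2\lambda,3\lambda)$, as far as these are defined. Leave $I^*$ whole, and subdivide the other segments until both of the following hold.

- The thin wide items with an old or new endpoint strictly inside the segment have total height at most $D/100$. In $R\setminus J$, old endpoints of inner items are ignored.
- If a remaining thin medium item meets the segment, then all thin medium items with an endpoint strictly inside it have total height at most $\chi/100$.

The number of segments is bounded in terms of $N$, $\lambda_0$ and $\delta$. By Lemma 12(iii), each of $R$, $J$ and $[2\lambda,3\lambda)$ contains only $O(N)$ segments.

For a segment, let $a$ be the total height of the wide or solid items covering it in the reference packing. If a remaining thin medium item meets it, also count all thin medium items covering it. In that case $a\ge0.99\chi$. Let $b$ be the maximum, after the move, of the solid load plus $(1+\gamma)$ times the load of the remaining thin items. Take $\gamma\le\eta$.

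We verify (1). Before multiplication by $1+\gamma$, the new load exceeds $a$ by at most the sum of:

- the height newly moved there;
- $D/100$, or $\kappa/100$ on $I^*$;
- $\sigma$, inside $R$;
- $\chi/100\le0.02a$, if thin medium items remain there.

This sum is at most $4\eta$, so $b-a\le10\eta$. In Case A, and on $\Lambda\cup E$ in Case B,
$$b-a\le2.1D+0.1a\le2.9V+0.4a .$$
Elsewhere in Case B we have $a\ge0.49\kappa$, and the newly moved height is at most $\kappa/100$. Inside $R$ we also have $a\ge v\ge50\sigma$. Thus $b-a\le0.4a$. Every segment has an admissible triple.

**Windows.** In Cases A and B1, apply Lemma 10 with $g=a$ to a longest segment in $J$. The moved items count towards $a$ but have left this segment. By Lemma 12(iv), we can fix $\gamma$ so small that $\gamma$ times the thin wide load is at most $D/100$. Hence $b\le a-0.98D$. The window can hold an additional box of height $1/4+0.98D$ while satisfying Lemma 1(a).

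In Case B2, apply Lemma 11 to $I^*$, with $g$ the reference load of the wide and solid items. As $D=\Delta$, its window can hold such a box too.

In all of Case B we create a further window $J_0$. Apply Lemma 10 to a longest segment in $[2\lambda,3\lambda)$, with $g$ again the reference load of the wide and solid items. This function is nondecreasing on the segment because no wide item ends before $4\lambda$. The move has not changed the load there. All solid and loose items meeting $J_0$ therefore have total height at most $\sup_{J_0}g$. An additional box of height $1/4$ satisfies Lemma 1(b). In Case A, let $J_0$ be empty.

The *main window* is the only window in Case A, and $J_0$ in Case B. Its length is $\Omega(\lambda/N)$. Now fix $N$ so large that the items set aside in Case B2 fill at most an eighth of it. The *second window*, in Cases B1 and B2, then has length $\Omega(|\Lambda\cup E|)$. The items discarded by each application of Lemma 10 go into its own window and fill at most half of it.

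**Boxing the rest.** The parts of segments left unboxed by Lemma 10 count as segments too.

There are $O(1)$ segments in $R$. Those of length at least $\sqrt\beta|R|$ are $\sqrt\beta$-clean, and we use Lemma 8(ii) on them. On the shorter ones we use Lemma 8(i), which discards width at most $4\sqrt\beta|R|$ each. Choose $\beta$ small in terms of $\nu$, so that these discards fill at most a quarter of the main window. The number of boxes meeting $R$ is $O(1)$, independently of $\nu$ and $\beta$.

On all other segments use Lemma 8(iii), with $\omega$ a small constant multiple of $\lambda_0$. In Case B, the discards from $\Lambda\cup E$ fit into the free half of the second window. All other discards fit into the last eighth of the main window. By the choice of $V$, each discarded item is low enough for its window.

Every high item is now in a box, and (a) and (b) hold. The number of boxes is at most a constant $K(\delta)$.

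**Returning the removed items.** On $R$, let $\varphi$ be the profile of the boxes of high items plus $b$. It has variation $O(1)$. The profile exceeds the actual load by at most $5\eta$, and $b$ exceeds the reference load of the wide and solid items by at most $10\eta$. High items stayed within their segments, except for those in a window, which add area at most $\lambda$ to $R$.

If $A$ is the area of all removed low items, it follows that
$$\int_R\varphi+A\le(1+15\eta)|R|+34\lambda .$$
These items have width at most $4\lambda=4\nu|R|$. For a sufficiently small absolute constant $\nu\le10^{-7}$, Lemma 2 places them in $R$. We make them loose. Wherever they lie, their load plus $\varphi$ is at most $1.24$, so (a) is preserved.

Finally, the loose items have total height $H\le1/\delta+\lambda_0/\mu$. Choose the rational sequence $(\delta_i)$ so that
$$\delta_{i+1}\bigl(2K(\delta_i)+2/\delta_i+1\bigr)\le10^{-7}.$$
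Then (c) holds. This completes the proof of Lemma 1 and of Theorem 1. $\square$

## 5 Conclusion

The hardness threshold $5/4$ of [12] is attained by a single algorithm whose running time is polynomial in $W$ and the input length. Its exponent is a very large absolute constant. It also does not retain the near-linear dependence on $n$ that the algorithm of [12] has for fixed $\varepsilon$. Reducing the running time is a natural next question.

Our rearrangements use the freedom to slice items vertically. They do not decide whether geometric strip packing also admits a ratio of exactly $5/4$.

## References

[1] E. G. Coffman Jr., M. R. Garey, D. S. Johnson, R. E. Tarjan. Performance bounds for level-oriented two-dimensional packing algorithms. *SIAM J. Comput.*, 1980.

[2] M. A. Deppert, K. Jansen, A. Khan, M. Rau, M. Tutas. Peak demand minimization via sliced strip packing. *Algorithmica* 85, 2023.

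[3] J. Du, J. Y.-T. Leung. Complexity of scheduling parallel task systems. *SIAM J. Discrete Math.*, 1989.

[4] F. Eberle, F. Hommelsheim, M. Rau, S. Walzer. A tight (3/2+ε)-approximation algorithm for demand strip packing. SODA 2025.

[5] W. Gálvez, F. Grandoni, S. Ingala, A. Khan. Improved pseudo-polynomial-time approximation for strip packing. FSTTCS 2016.

[6] W. Gálvez, F. Grandoni, A. Jabal Ameli, K. Khodamoradi. Approximation algorithms for demand strip packing. APPROX 2021.

[7] R. Harren, K. Jansen, L. Prädel, R. van Stee. A (5/3+ε)-approximation for strip packing. *Comput. Geom.*, 2014.

[8] S. Henning, K. Jansen, M. Rau, L. Schmarje. Complexity and inapproximability results for parallel task scheduling and strip packing. CSR 2018.

[9] P. Hesse, K. Jansen, R. van Stee, C. Wambsganz. Algorithms and lower bounds for online demand strip packing. arXiv:2612.06240, 2026.

[10] D. S. Hochbaum, D. B. Shmoys. Using dual approximation algorithms for scheduling problems: theoretical and practical results. *J. ACM*, 1987.

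[11] K. Jansen, M. Rau. Closing the gap for pseudo-polynomial strip packing. ESA 2019.

[12] K. Jansen, M. Rau, M. Tutas. Hardness and tight approximations of demand strip packing. SPAA 2024; arXiv:2404.15917.

[13] D. Kar, A. Khan, M. Rau, A.-B. Strömberg, A. Vesterlund. A tight 2-approximation for demand bin packing. arXiv:2612.13077, 2026.

[14] G. Nadiradze, A. Wiese. On approximating strip packing with a better ratio than 3/2. SODA 2016.

[15] S. Yaw, B. Mumey, E. McDonald, J. Lemke. Peak demand scheduling in the smart grid. SmartGridComm 2014.
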